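\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\acal}{\mathcal A}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ccf}{\chi_{\rm CF}}
\newcommand{\wccf}{w\chi_{\rm CF}}
\newcommand{\cf}{\operatorname{cf}}

\title[Conflict free colorings: a short proof]
{A short computation of the conflict free chromatic numbers
of almost disjoint set-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 05C15}
\keywords{conflict free coloring, almost disjoint, stepping up}

\begin{document}

\begin{abstract}
A coloring is \emph{conflict free} for a set-system if each member has a
point whose color is not repeated in that member. Let
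$\ccf(\lambda,t,k+1)$ be the number of colors needed for systems of
$\lambda$ sets of size $t$, any two of which share at most $k$ points.
Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy determined this number, under
GCH, for all infinite $\lambda$ and finite $t>k\ge1$. We give a short proof
of their theorem that uses neither partition theorems nor elementary
submodels. All the lower bounds come from one stepping up lemma.

We also show that
\begin{itemize}
\item under GCH, the same method yields the weak conflict free chromatic
number $\wccf(\kappa^{+m},\kappa,d)$ for all infinite $\kappa$ and finite
$m\ge0$, $d\ge2$, including the even values of $d$ that they left open;
\item $\ccf(\lambda,t,k+1)=\lambda$ holds in ZFC for $k<t\le2k$, which
solves one of their problems.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\acal$ be a set-system. A map $f:\bigcup\acal\to\rho$ is a
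\emph{conflict free coloring} of $\acal$ with $\rho$ colors if on each
$A\in\acal$ some color is taken exactly once. If $f$ is allowed to be a
partial map, we speak of a \emph{weak} conflict free coloring. The least
possible numbers of colors are denoted by $\ccf(\acal)$ and $\wccf(\acal)$.

A set-system is \emph{$d$-almost disjoint} if distinct members have fewer
than $d$ common points. A \emph{$(\lambda,t,d)$-system} is a $d$-almost
disjoint family of $\lambda$ sets of size $t$. We write $\ccf(\lambda,t,d)$
and $\wccf(\lambda,t,d)$ for the suprema of $\ccf(\acal)$ and
$\wccf(\acal)$ over all such systems.

The ordinary chromatic number of almost disjoint systems of finite sets was
studied by Erd\H os, Hajnal and Rothschild \cite{EHR} and by Erd\H os,
Galvin and Hajnal \cite{EGH}. Hajnal, Juh\'asz, Soukup and Szentmikl\'ossy
\cite{HJSS} took up the conflict free version. Their main theorem on systems
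of finite sets, \cite[Theorem 3.9]{HJSS}, says the following. Assume GCH,
let $\kappa$ be $\omega$ or a limit cardinal, and let $n\ge0$, $k\ge1$ be
integers. Then for finite $t$
\begin{equation}\label{eq:main}
\ccf(\kappa^{+n},t,k+1)=
\begin{cases}
\kappa^{+(n+1-i)}&\text{if } ik<t\le(i+1)k,\ \ 1\le i\le n,\\
\kappa&\text{if } (n+1)k<t.
\end{cases}
\end{equation}
Our aim is to give a simpler proof of this formula.

In \cite{HJSS} the lower bounds have three different sources: the
Erd\H os--Rado theorem for $t>2k$, Ramsey's theorem for countable systems,
and a separate transfinite construction for $t\le 2k$. We replace them by
one construction. We attach to each set a label, which is a finite list of
colors, and count its terms as if they were colored points of the set. With
labels, a system that defeats every coloring is trivial to write down.
Lemma \ref{lm:step} then turns $k$ terms of each label into real points, at
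the cost of one exponentiation, and we repeat this until the labels are
empty. The upper bounds are proved in \cite{HJSS} by an induction along
chains of elementary submodels that carries sets of forbidden colors. Here
the induction only produces a well-ordering, and the coloring is greedy.

Several ideas are borrowed. The upper bounds follow the classical closure
method of Miller \cite{M} and the coloring number argument of Erd\H os and
Hajnal \cite{EH}, and we claim no new idea for them. Taking a new copy of a
system for each possible way of attaching it goes back to Tutte \cite{D}.
Our labels are close in spirit to the simultaneous chromatic number of
\cite{EGH}, and to the precolored points of \cite[Definition 5.2]{HJSS}.
For infinite sets, related stepping up arguments appear in
\cite[Lemmas 6.3 and 6.7, Theorem 7.4]{HJSS}, and rarely used colors are
discarded in the proof of \cite[Theorem 3.7]{HJSS}. What makes our iteration
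work without any side hypothesis is the requirement, in Definition
\ref{def:trap}, that the colors in the label really occur in the coloring.

The paper has two parts. Part I proves \eqref{eq:main}; the proof is
complete with Theorem \ref{tm:main}. The only outside facts it uses are
K\"onig's inequality $\cf(2^\lambda)>\lambda$ and the compactness of
products of finite discrete spaces. After it we solve
\cite[Problem 3.1]{HJSS}. Part II applies the same two lemmas to systems of
infinite sets. It recovers the exact values of
$\wccf(\kappa^{+m},\kappa,d)$ found in \cite[Sections 5 and 6]{HJSS} for
$m=0$, for $d=2$ and for odd $d$, and settles the remaining cases. We do not
treat the systems with unbounded finite intersections of
\cite[Part III]{HJSS}.

Throughout, $k\ge1$ is a fixed integer and \emph{almost disjoint} means
$(k+1)$-almost disjoint. Thus any $k+1$ points lie in at most one member. We
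put $\beth_0(\mu)=\mu$ and $\beth_{i+1}(\mu)=2^{\beth_i(\mu)}$. Adding
disjoint sets on new points does not lower $\ccf$ or $\wccf$, so a system
with \emph{at most} $\lambda$ members suffices for a lower bound at
$\lambda$. In particular, both functions are increasing in $\lambda$.
References to \cite{HJSS} follow the numbering of the arXiv version.

\bigskip
\begin{center}
\sc Part I. The case of finite sets
\end{center}

\section{Upper bounds}

The first lemma lowers the size of the underlying set by one cardinal, while
each member loses at most $k$ points.

\begin{lemma}\label{lm:layers}
Let $\lambda$ be infinite, $|V|\le\lambda^+$, and let $\acal$ be an almost
disjoint family of subsets of $V$ with $k<|A|\le\lambda$ for all
$A\in\acal$. Then there are partitions
$V=\bigcup_{\alpha<\lambda^+}L_\alpha$ and
$\acal=\bigcup_{\alpha<\lambda^+}\acal_\alpha$, with empty pieces allowed,
such that $|L_\alpha|\le\lambda$ and each $A\in\acal_\alpha$ has at most $k$
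points in the layers before $L_\alpha$ and none in the layers after it.
\end{lemma}

\begin{proof}
Assume $V\subseteq\lambda^+$. Call $W\subseteq V$ \emph{closed} if it
includes every member of $\acal$ that it meets in more than $k$ points. Let
$W_\alpha$ be the least closed set including $V\cap\alpha$. It is reached in
$\omega$ steps, and $k+1$ points lie in at most one member, so
$|W_\alpha|\le\lambda$. The union of a chain of closed sets is closed. Hence
the $W_\alpha$ form a continuous increasing chain, with $W_0=\emptyset$ and
union $V$. Put $L_\alpha=W_{\alpha+1}\setminus W_\alpha$.

For $A\in\acal$, the least $\beta$ with $|A\cap W_\beta|>k$ is a successor
$\alpha+1$, by continuity. Put $A$ into $\acal_\alpha$. Then
$|A\cap W_\alpha|\le k$ and $A\subseteq W_{\alpha+1}$.
\end{proof}

We call $A\cap L_\alpha$ the \emph{trace} of $A\in\acal_\alpha$. If the
traces have more than $k$ points, then distinct members have distinct
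traces, and the traces again form an almost disjoint family.

\begin{theorem}\label{tm:ub}
If $\rho$ is infinite, $i\ge1$ and $ik<t<\omega$, then
\[\ccf(\rho^{+(i-1)},t,k+1)\le\rho.\]
\end{theorem}

\begin{proof}
We show the following by induction on $i$.
\begin{itemize}
\item[$(*)_i$] If $|V|\le\rho^{+(i-1)}$ and $\acal$ is an almost disjoint
family of finite subsets of $V$, each of size $>ik$, then $V$ has a
well-ordering in which every point is the last point of fewer than $\rho$
members of $\acal$.
\end{itemize}
For $i=1$ any well-ordering of type $\le\rho$ will do, because its proper
initial segments have fewer than $\rho$ finite subsets. To get $(*)_{i+1}$,
apply Lemma \ref{lm:layers} with $\lambda=\rho^{+(i-1)}$. The traces have
more than $ik\ge k$ points. Order each layer by applying $(*)_i$ to the
traces in it, and place the layers one after another. This works because the
last point of a member is the last point of its trace.

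Given $(*)_i$, color the points in this order. At a point $v$, avoid the
colors of the other points of all members whose last point is $v$. This
excludes fewer than $\rho$ colors. In the end, the color of the last point
of each member is not repeated in that member.
\end{proof}

\section{Lower bounds}

Let $\mu\ge1$ be a cardinal, whose elements are the colors. A list of colors
is \emph{bad} if no color occurs in it exactly once.

\begin{definition}\label{def:trap}
Let $j<\omega$. A \emph{$j$-trap} on a set $V$ is an indexed family
$\langle(A_\xi,p_\xi):\xi\in I\rangle$ of nonempty sets $A_\xi\subseteq V$
and \emph{labels} $p_\xi$, each label being a sequence of $j$ colors, such
that
\begin{enumerate}[(a)]
\item $|A_\xi\cap A_\eta|\le k$ whenever $\xi\ne\eta$;
\item for every $f:V\to\mu$ there is $\xi\in I$ such that all terms of
$p_\xi$ are values of $f$, and the list $\langle f(v):v\in A_\xi\rangle$
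followed by $p_\xi$ is bad.
\end{enumerate}
The \emph{size} of the trap is $\max(|V|,|I|)$.
\end{definition}

So a $0$-trap is an almost disjoint system that has no conflict free
coloring with $\mu$ colors. Note that (a) allows a set with at most $k$
points to occur many times, with different labels.

\begin{lemma}\label{lm:step}
Let $\lambda\ge\mu$ be infinite and let $t$ be any cardinal. If there is a
$(j+k)$-trap of size $\le\lambda$ whose sets have $t$ elements, then there
is a $j$-trap of size $\le2^\lambda$ whose sets have $t+k$ elements.
\end{lemma}

\begin{proof}
Let $\langle(A_\xi,p_\xi):\xi\in I\rangle$ be the given trap on $V$. Split
$p_\xi$ into its first $k$ terms $q_\xi$ and the rest $p'_\xi$. Put
$\Lambda=2^\lambda$ and $V'=\Lambda\times V$. We call $\{\alpha\}\times V$
\emph{row $\alpha$}.

Consider all sequences $b=\langle b_\xi:\xi\in I\rangle$ of pairwise
disjoint $k$-element subsets of $V'$. There are at most
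$\Lambda^\lambda=\Lambda$ of them, and each meets only a bounded set of
rows, as $\cf(\Lambda)>\lambda$. Listing them in type $\le\Lambda$, we can
therefore give each $b$ a row $\alpha(b)$ of its own, above all the rows
that $b$ meets. The new trap consists of the sets
\[
A_{b,\xi}=(\{\alpha(b)\}\times A_\xi)\cup b_\xi
\quad\text{with labels } p'_\xi,
\]
for all $b$ and $\xi$. It has size $\le\Lambda$ and its sets have $t+k$
elements.

We check (a). If $\xi\ne\eta$ then
$A_{b,\xi}\cap A_{b,\eta}=\{\alpha(b)\}\times(A_\xi\cap A_\eta)$. If
$\alpha(b)<\alpha(c)$ then $A_{b,\xi}$ misses row $\alpha(c)$, so
$A_{b,\xi}\cap A_{c,\eta}\subseteq c_\eta$. In both cases there are at most
$k$ common points.

To check (b), let $f:V'\to\mu$, and let $S$ be the set of colors that occur
in unboundedly many rows. Since $\mu<\cf(\Lambda)$, there is
$\gamma<\Lambda$ such that only colors from $S$ occur above row $\gamma$.
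Each color in $S$ occurs there more than $\lambda$ times. So we can choose,
one after another, disjoint $k$-element sets $b_\xi$ above row $\gamma$ such
that
\begin{equation}\label{eq:b}
\text{if all terms of $q_\xi$ are in $S$, then $b_\xi$ is colored by the
list $q_\xi$.}
\end{equation}
For this $b$ we have $\alpha(b)>\gamma$. Apply (b) for the old trap to the
coloring $v\mapsto f(\alpha(b),v)$, and let $\xi$ be the index obtained. All
terms of $p_\xi$ occur in row $\alpha(b)$, so they are in $S$. By
\eqref{eq:b}, the colors on $A_{b,\xi}$ followed by $p'_\xi$ are a
rearrangement of the colors on $\{\alpha(b)\}\times A_\xi$ followed by
$p_\xi$, and the latter list is bad. The terms of $p'_\xi$ are values of
$f$, so (b) holds.
\end{proof}

\begin{theorem}\label{tm:lb}
If $\mu$ is infinite, $i\ge1$ and $ik<t\le(i+1)k$, then
\[\ccf(\beth_i(\mu),t,k+1)>\mu.\]
\end{theorem}

\begin{proof}
Take a set $V$ with $t-ik$ elements, so that $1\le|V|\le k$. For each
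$f:V\to\mu$ let $p_f$ be a sequence of length $ik$ that lists all the values
of $f$ and nothing else. The pairs $(V,p_f)$ form an $ik$-trap of size
$\mu$: condition (a) holds as $|V|\le k$, and $(V,p_f)$ witnesses (b) for
$f$. Applying Lemma \ref{lm:step} $i$ times, we get a $0$-trap of size
$\le\beth_i(\mu)$ whose sets have $t$ elements.
\end{proof}

The two bounds now give the theorem of Hajnal, Juh\'asz, Soukup and
Szentmikl\'ossy.

\begin{theorem}\label{tm:main}
Assume GCH. If $\kappa$ is $\omega$ or a limit cardinal, $n<\omega$ and
$1\le k<t<\omega$, then \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Let $i\ge1$ be the integer with $ik<t\le(i+1)k$. By GCH and Theorems
\ref{tm:lb} and \ref{tm:ub}, every infinite $\mu$ satisfies
\begin{equation}\label{eq:succ}
\ccf(\mu^{+i},t,k+1)=\mu^+.
\end{equation}
If $i\le n$, take $\mu=\kappa^{+(n-i)}$ to get the first line of
\eqref{eq:main}.

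If $i>n$, that is $t>(n+1)k$, Theorem \ref{tm:ub} gives
$\ccf(\kappa^{+n},t,k+1)\le\kappa$. It remains to see that
$\ccf(\kappa,t,k+1)\ge\kappa$. For $\kappa>\omega$ this follows from
\eqref{eq:succ}, because $\mu^{+i}<\kappa$ for all infinite $\mu<\kappa$.

For $\kappa=\omega$, take a system $\acal$ given by Theorem \ref{tm:lb} for
$\mu=\omega$, and a positive integer $m$. For each $A\in\acal$, the maps
$\bigcup\acal\to m$ that take some value exactly once on $A$ form a closed
set in the product topology. These closed sets have empty intersection. By
compactness, some finite subfamily of $\acal$ has no conflict free coloring
with $m$ colors. So $\ccf(\omega,t,k+1)>m$ for every $m$.
\end{proof}

For $i\ge2$, the Erd\H os--Rado theorem gives Theorem \ref{tm:lb} already at
$\beth_{i-1}(\mu)^+$, see \cite[Corollary 3.6]{HJSS}. Under GCH this is the
same cardinal.

Problem 3.1 of \cite{HJSS} asks if $\ccf(\lambda,2k-1,k+1)=\lambda$ is a
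theorem of ZFC for all infinite $\lambda$ and $k>1$. It is proved there
unless $\lambda$ is the successor of a singular cardinal. A variant of the
construction in \cite[Theorem 3.1]{HJSS} gives a positive answer.

\begin{proposition}\label{pr:zfc}
If $\lambda$ is infinite and $k<t\le2k$, then $\ccf(\lambda,t,k+1)=\lambda$.
\end{proposition}

\begin{proof}
Only $\ge$ needs proof. Put $s=2k+2-t\ge2$ and $\ell=t-k-1\ge0$. Take
pairwise disjoint sets $P_u$ of $\ell$ new points, for
$u\in[\lambda]^{s-1}$. For $T\in[\lambda]^s$ with two largest elements
$\beta$ and $\gamma$, let
\[A_T=T\cup P_{T\setminus\{\beta\}}\cup P_{T\setminus\{\gamma\}}.\]
Then $|A_T|=s+2\ell=t$. Distinct $T,T'$ have at most one common
$(s-1)$-element subset, so $|A_T\cap A_{T'}|\le s-1+\ell=k$.

Let $f$ be a coloring with $\mu<\lambda$ colors, and put
$\theta=\max(\omega,\mu^+)\le\lambda$. There is a monochromatic
$X\subseteq\lambda$ of size $\theta$. Let $R$ consist of its first $s-2$
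elements. There are fewer than $\theta$ finite sets of colors, so
$f[P_{R\cup\{\beta\}}]=f[P_{R\cup\{\gamma\}}]$ for some distinct
$\beta,\gamma\in X\setminus R$. No color occurs exactly once on
$A_{R\cup\{\beta,\gamma\}}$.
\end{proof}

\bigskip
\begin{center}
\sc Part II. The case of infinite sets
\end{center}

\medskip
In this part $\kappa$ is an infinite cardinal, $m<\omega$, and
\[x=\left\lfloor\frac{(m+1)k+1}{2}\right\rfloor.\]

\section{An upper bound for $\wccf(\kappa^{+m},\kappa,k+1)$}

The next result is \cite[Theorem 5.1]{HJSS}. For $\kappa=\omega$,
D.~T.~Soukup and L.~Soukup \cite{SS} gave a short proof using trees of
elementary submodels. We follow their argument, with Lemma \ref{lm:layers}
in place of the trees.

\begin{theorem}\label{tm:wub}
$\wccf(\kappa^{+m},\kappa,k+1)\le x+1$.
\end{theorem}

\begin{proof}
Let $|V|\le\kappa^{+m}$ and let $\acal\subseteq[V]^\kappa$ be almost
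disjoint. By induction on $m$ we find a well-ordering of $\acal$ and points
$v(A)\in A$ such that, for every $A\in\acal$,
\begin{enumerate}[(i)]
\item $v(A)$ lies in no earlier member;
\item $A$ contains $v(B)$ for at most $(m+1)k+1$ earlier members $B$.
\end{enumerate}
If $m=0$ then $|\acal|\le\kappa$, and we order $\acal$ in type $\le\kappa$.
Choose $v(A)\in A$ outside the earlier members, and outside every member
other than $A$ that already contains $k+1$ chosen points. There are fewer
than $\kappa$ such members and each meets $A$ in at most $k$ points, so the
choice is possible.

To pass from $m$ to $m+1$, apply Lemma \ref{lm:layers} with
$\lambda=\kappa^{+m}$, use the inductive hypothesis on the traces in each
layer, and order $\acal$ layer by layer. Then (i) holds since no member
meets a later layer, and the earlier layers add at most $k$ to the count in
(ii).

Now go through $\acal$ in this order, with $x+1$ colors. When we reach $A$,
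fewer than $2(x+1)$ of its points are colored, by (ii). So some color occurs
at most once in $A$. If it does not occur, give it to $v(A)$, which is still
uncolored by (i). Again by (i), later steps do not affect $A$.
\end{proof}

\section{A lower bound for $\wccf(\beth_m(\kappa),\kappa,k+1)$}

\begin{theorem}\label{tm:wlb}
$\wccf(\beth_m(\kappa),\kappa,k+1)\ge x+1$.
\end{theorem}

\begin{proof}
We first repeat the construction of \cite[Lemma 6.1]{HJSS}. For $2y\le k+1$
it yields an almost disjoint family $\bcal_y$ of at most $\kappa$ sets of
size $\kappa$ with $\wccf(\bcal_y)>y$. Let $\bcal_0=\{\kappa\}$. To get
$\bcal_y$, take $2y$ copies of $\bcal_{y-1}$ on disjoint sets. For each set
$e$ consisting of one point from every copy, add the member $e\cup P_e$,
where the $P_e$ are disjoint sets of $\kappa$ new points. Two new members
share at most $2y-1\le k$ points, and a new and an old member share at most
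one. A weak conflict free coloring with $y$ colors would use every color on
every copy. Then some $e$ would carry every color twice, a contradiction.

Put $y=\lfloor(k+1)/2\rfloor$ and $u=\lfloor mk/2\rfloor$. The numbers $k+1$
and $mk$ are not both odd, so $x=u+y$. If $u=0$ then $\bcal_y$ proves the
theorem, so assume $u\ge1$.

Use the colors $0,1,\dots,x$, where $0$ stands for ``uncolored'', and now
call a list bad if no \emph{nonzero} color occurs in it exactly once. Lemma
\ref{lm:step} remains valid, since its proof uses only that a rearrangement
of a bad list is bad. A $0$-trap now has no weak conflict free coloring with
$x$ colors. By $m$ applications of the lemma, it suffices to find an
$mk$-trap of size $\kappa$ whose sets have $\kappa$ elements.

For each sequence $p$ of $mk$ colors take a copy of $\bcal_y$, on disjoint
sets, and label all its members by $p$. Clearly (a) holds. Given $f$, choose
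a nonempty set $T$ of at most $u$ values of $f$ such that at most $y$
nonzero values of $f$ lie outside $T$. Let $p$ list each element of $T$ at
least twice, and nothing else. As $\wccf(\bcal_y)>y$, the copy labelled $p$
has a member on which no color outside $T\cup\{0\}$ occurs exactly once.
This member witnesses (b).
\end{proof}

Theorems \ref{tm:wub} and \ref{tm:wlb}, with $d=k+1$, give the exact value.
The cases with $m\ge1$ and even $d\ge4$ were left open in
\cite[Section 6]{HJSS} and appear to be new.

\begin{corollary}
If $\beth_m(\kappa)=\kappa^{+m}$, in particular under GCH, then for every
integer $d\ge2$
\[
\wccf(\kappa^{+m},\kappa,d)=
\left\lfloor\frac{(m+1)(d-1)+1}{2}\right\rfloor+1.
\]
\end{corollary}

The number $\ccf(\kappa^{+m},\kappa,d)$ is either this value or one more. It
is conjectured in \cite{HJSS} that under GCH it is always one more. The
arguments above do not decide this.

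\end{document}
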